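\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title[Spin and framed mapping class groups]
{Generating spin and framed mapping class groups by Dehn twists in genus at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a filling system of curves on a closed surface of genus $g\geq 3$ whose intersection pattern is a tree but not a path. We show that the Dehn twists about these curves generate the stabilizer of a $\Z/r\Z$-spin structure. For every spin structure in every genus $g\geq 3$ we find the least number of Dehn twists which generate its stabilizer. Both results come from a generation theorem for framed mapping class groups, which lowers the genus bound of Calderon and Salter from five to three.
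\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 2$ and let $r$ be a positive divisor of $2g-2$. A \emph{$\Z/r\Z$-spin structure} $\phi$ on $\Sigma_g$ assigns winding numbers modulo $r$ to oriented simple closed curves. These numbers are the values on the tangent lifts of a class in $H^1(UT\Sigma_g,\Z/r\Z)$ which equals one on the fibre. When $r$ is even, $\phi$ is called even or odd according to its Arf invariant. The stabilizer $\Mod(\Sigma_g)[\phi]$ has finite index in the mapping class group, and for $r=1$ it is the whole group.

These stabilizers occur as monodromy groups of strata of abelian differentials and of linear systems. In both settings the visible elements are Dehn twists, so one would like to know which sets of twists generate. We use the following terminology from \cite{Ha21}.

\begin{defi}
A \emph{curve system} is a finite set of essential, pairwise non-homotopic simple closed curves, any two of which are disjoint or cross exactly once. Its \emph{diagram} has a vertex for each curve and an edge for each crossing. A curve system on $\Sigma_g$ is \emph{admissible} if its diagram is a tree and its complementary regions are disks.
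\end{defi}

If the diagram of an admissible system is a path, then the twists about its curves commute with a hyperelliptic involution, so for $g\geq 3$ they generate a subgroup of infinite index. Our first result covers all other admissible systems.

\begin{theo}\label{main1}
Let $\cC$ be an admissible curve system on $\Sigma_g$, $g\geq 3$, whose diagram is not a path. Write the numbers of corners of the complementary disks as $4(k_i+1)$ and put $r=\gcd(k_i)$. Then the Dehn twists about the curves of $\cC$ generate the stabilizer of the unique $\Z/r\Z$-spin structure which vanishes on $\cC$.
\end{theo}

The second result gives the optimal number of twists for all spin structures.

\begin{theo}\label{main2}
Let $\phi$ be a $\Z/r\Z$-spin structure on $\Sigma_g$, where $g\geq 3$ and $r\geq 2$. The least number of Dehn twists which generate $\Mod(\Sigma_g)[\phi]$ is
\[
2g\quad\text{if } r=2g-2,\qquad\qquad 2g+1\quad\text{if } r<2g-2,
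\]
unless $g=3$ and $\phi$ is even. In that case it is $7$ for $r=4$ and $8$ for $r=2$.
\end{theo}

Both theorems follow from a statement about a compact surface $S$ with non-empty boundary and a \emph{framing} $\phi$, that is, a nowhere vanishing vector field. The \emph{framed mapping class group} $\Mod(S)[\phi]$ is the stabilizer of the homotopy class of $\phi$ relative to $\partial S$. A \emph{$0$-curve} is a nonseparating simple closed curve of winding number zero.

\begin{theo}\label{main3}
Let $(S,\phi)$ be a framed surface of genus at least $3$.
\begin{enumerate}
\item The Dehn twists about the $0$-curves generate $\Mod(S)[\phi]$.
\item Let $c_0,\dots,c_k$ be $0$-curves such that $c_0,\dots,c_5$ form a curve system with diagram $E_6$ and regular neighborhood $S_5$. For $j\geq 6$ assume that $c_j\cap S_{j-1}$ is a single arc which does not separate $S_{j-1}$, and let $S_j$ be a regular neighborhood of $S_{j-1}\cup c_j$. If $S_k=S$, then the Dehn twists about $c_0,\dots,c_k$ generate $\Mod(S)[\phi]$.
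\end{enumerate}
\end{theo}

In particular, the geometric monodromy groups of the singularities $E_6,E_7,E_8$ are full framed mapping class groups. These cases lie below the genus range of \cite{PS21}.

Finite generating sets for $r=2$ go back to Hirose \cite{Hi02,Hi05}. Hamenst\"adt \cite{Ha21} found admissible systems of $2g+1$ curves whose twists generate for $r=2$, in the odd case for $g\geq 3$ and in the even case for $g\geq 4$. She also treated the system $E_6$ on $\Sigma_3$. These results are instances of Theorem \ref{main1}. Bianchi \cite{Bi26} presented the even group for $r=2$, $g=3$ on nine Dehn twists, and Theorem \ref{main2} shows that the optimal number is eight. In genus two the even group is not generated by Dehn twists (see \cite{Bi26}), so the bound $g\geq 3$ cannot be lowered.

The closest earlier work is due to Calderon and Salter, building on \cite{Sa19}. For $g\geq 5$, Theorem \ref{main1}, the upper bounds in Theorem \ref{main2} and the first part of Theorem \ref{main3} follow from \cite{CS21,CS23}. Theorem B of \cite{CS23} is the second part of Theorem \ref{main3} with $E_6$ replaced by a tree which contains $E_6$ and spans a subsurface of genus at least five. Both papers express the expectation that five can be replaced by three. Banerjee and Salter \cite[Section 5]{BS24} develop tools for small genus, but their generation theorem also starts from genus five. Thus our results are new in genus three and four, apart from the cases in \cite{Ha21}, and the hypothesis of Theorem \ref{main3}(2) is weaker than the known one in every genus. The proofs are uniform in the genus and use none of these generation theorems.

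Our approach combines the curves of winding number $\pm1$ studied in \cite{Ha21} with the push subgroups of \cite[Section 8]{Sa19} and \cite[Section 3]{CS23}. In Section \ref{graphs} we join two such curves by an edge if they cross once, and we prove that the resulting graph is connected from genus three on. This replaces the connectivity statement responsible for the bound five in \cite{CS21}. In Section \ref{action} we deduce that one push subgroup and one twist suffice to produce the twists about all $0$-curves. Section \ref{structure} shows that these twists generate the framed group. In Section \ref{systems} we obtain a full push subgroup from the six twists of type $E_6$, using the central element of an Artin subgroup of type $D_5$, and we prove Theorems \ref{main3} and \ref{main1}. Section \ref{minimal} treats the even case in genus three and proves Theorem \ref{main2}.

\section{Graphs of curves with fixed winding number}\label{graphs}

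The first two subsections collect facts on framings and on relations between twists. The third contains the connectivity result.

Surfaces are compact, connected and oriented. Curves are simple and closed. Boundary curves of a subsurface are oriented with the subsurface on their left, and mapping classes fix the boundary pointwise. We write $\nu(\cdot)$ for a regular neighborhood and $S_c$ for $S$ cut along a curve or arc $c$. A \emph{torus} is an embedded one-holed torus. The intersection form is normalized so that $[T_cx]=[x]+\langle x,c\rangle[c]$.

\subsection{Framings}

Let $(S,\phi)$ be a framed surface and let $\phi(c)\in\Z$ be the winding number of an oriented curve $c$. It changes sign with the orientation. For curves $x,c$ and subsurfaces $V$ we have
\begin{equation}\label{basic}
\phi(T_cx)=\phi(x)+\langle x,c\rangle\phi(c),\qquad \sum_{u\subset\partial V}\phi(u)=\chi(V),
\end{equation}
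see \cite{HJ89} and \cite[Section 2]{CS23}. The rule $q([c])=\phi(c)+1$ defines a quadratic form on $H_1(S,\Z/2\Z)$ refining the intersection form \cite{Jo80}. A \emph{$1$-curve} is a nonseparating curve of winding number $\pm1$.

The relative homotopy classes of framings which agree with $\phi$ on $\partial S$ form an affine space over $H^1(S,\partial S)\cong H_1(S)$. Put $\theta(f)=f_*\phi-\phi\in H_1(S)$. With the appropriate sign in the duality,
\[
\theta(fh)=\theta(f)+f_*\theta(h),\quad \theta(T_c)=\phi(c)[c],\quad
\phi(f^{-1}x)=\phi(x)-\langle x,\theta(f)\rangle .
\]
The map $\theta$ is compatible with inclusions of subsurfaces. We abbreviate
\[
M(S)=\Mod(S)[\phi]=\theta^{-1}(0),
\]
and we let $\cT(S)$ be the normal subgroup of $M(S)$ generated by the twists about $0$-curves.

If disjoint curves $y,u$ are joined by an arc $\epsilon$, then $\nu(y\cup\epsilon\cup u)$ is a pair of pants. Its third boundary curve $y'$ is the \emph{band sum} of $y$ and $u$ along $\epsilon$. With the boundary orientations, $\phi(y)+\phi(y')+\phi(u)=-1$, and therefore
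\begin{equation}\label{pushtheta}
\theta(T_{y'}T_y^{-1})=(\phi(u)+1)[y]-\phi(y')[u].
\end{equation}
Suppose that $u$ is a boundary component and cap it with a disk. If the capped surface has negative Euler characteristic, then the kernel of the capping map on mapping class groups is a central extension of the fundamental group of the capped surface by $\langle T_u\rangle$. The element $T_{y'}T_y^{-1}$ pushes the disk along a simple loop parallel to $y$ \cite[Section 4.2]{FM12}.

\begin{lemma}\label{slide}
Let $x,y$ be curves in a framed surface $V$ which cross once, and let $u$ be a boundary component of $V$. For each $n\in\Z$ there is a curve $x_n\subset V$ which crosses $y$ once, becomes isotopic to $x$ when $u$ is capped, and satisfies
\[
\phi(x_n)=\phi(x)+n(\phi(u)+1).
\]
\end{lemma}
\begin{proof}
Form the band sum $y'$ of $y$ and $u$ along an arc disjoint from $x$. Apply powers of $T_{y'}T_y^{-1}$ to $x$ and use (\ref{basic}).
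\end{proof}

By (\ref{basic}), the winding number of the nonseparating curves in a torus $X$ is a linear function on $H_1(X)$. Let $d(X)\geq 0$ generate its image. Then $X=\nu(a\cup x)$ for curves $a,x$ crossing once with $\phi(a)=0$ and $\phi(x)=d(X)$. In particular, every torus contains a $0$-curve.

\begin{corollary}\label{exist}
Let $V$ be a framed surface of genus at least $2$.
\begin{enumerate}
\item Each nonseparating curve is crossed exactly once by curves of every winding number.
\item The $0$-curves normally generate $\pi_1(V)$, and hence they span $H_1(V)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $x,y$ cross once and let $u$ be a $0$-curve in a torus disjoint from $x\cup y$. Lemma \ref{slide}, applied to $V_u$, gives (1). It also shows that $x$ becomes freely homotopic to a $0$-curve once a disk is attached to $u$. Since nonseparating simple loops generate $\pi_1(V)$, this gives (2).
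\end{proof}

\subsection{Trees of curves}\label{trees}

Let $\cC$ be a curve system whose diagram is a tree. Color the tree black and white, and orient the curves so that each crossing of a black curve with a white curve is positive. A vector field tangent to the black curves and normal to the white curves frames $\nu(\cC)$, and all curves of $\cC$ are $0$-curves. As they form a basis of $H_1(\nu(\cC))$, this determines the framing up to homotopy. A boundary component with $m$ corners makes $m$ right turns, so its winding number is $-m/4$.

The product of the twists about the curves of $\cC$, taken in any order, has the following powers.
\begin{itemize}
\item For a chain of $n$ curves with $n$ even, the $(2n+2)$-nd power is the boundary twist of $\nu(\cC)$. For $n$ odd, the $(n+1)$-st power is the product of the two boundary twists \cite[Proposition 4.12]{FM12}.
\item For the diagram $D_5$, the $8$-th power is $T_u^3T_{u'}$. Here $u,u'$ are the boundary curves of $\nu(\cC)$, and $u$ bounds a pair of pants with the two leaves adjacent to the branch vertex \cite{Ma00,LP01}.
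\item For the diagram $E_6$, the $12$-th power is the boundary twist \cite{Ma00,LP01}.
\end{itemize}
We always label a system of type $E_6$ so that $c_1,\dots,c_5$ is a chain and $c_0$ crosses $c_3$.

A framed surface $Y$ of genus $h$ with connected boundary has the Arf invariant
\[
\Arf(Y)=\sum_{i=1}^h\,(d(X_i)+1)\in\Z/2\Z,
\]
where $X_1,\dots,X_h$ are any disjoint tori in $Y$. The following is \cite[Theorem 2.9]{RW14}, see also \cite{Ka18}.

\begin{theorem}[Randal-Williams]\label{orbits}
On a surface of genus at least $2$ with connected boundary, two framings with the same Arf invariant are homotopic after applying a mapping class.
\end{theorem}

Equivalently, the winding numbers of a geometric symplectic basis can be prescribed at will, subject to the Arf invariant.

\begin{corollary}\label{models}
Let $Y,Z$ be framed surfaces with connected boundary, of genus $2$ and $3$ respectively.
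\begin{enumerate}
\item If $\Arf(Y)=1$, then $Y$ is a neighborhood of a chain of four $0$-curves, and it contains disjoint tori with $d=0$ and $d=1$. If $\Arf(Y)=0$, then $Y$ contains two disjoint tori with $d=0$, and also two disjoint tori with $d=1$.
\item $Z$ is a neighborhood of six $0$-curves, which form a chain if $\Arf(Z)=0$ and a system of type $E_6$ if $\Arf(Z)=1$.
\item Tori in $Z$ with the same invariant $d$ lie in one orbit of $M(Z)$.
\end{enumerate}
\end{corollary}
\begin{proof}
In a chain of $0$-curves, a boundary curve $b$ of $\nu(c_1\cup c_2\cup c_3)$ has winding number $-1$, and a boundary curve $x$ of $\nu(c_1\cup\dots\cup c_5)$ has winding number $-2$. The disjoint tori $\nu(c_1\cup c_2)$, $\nu(b\cup c_4)$, $\nu(x\cup c_6)$ have $d=0,1,2$. Hence chains of four and six curves have Arf invariants $1$ and $0$. For $E_6$, the disjoint tori $\nu(c_1\cup c_2)$, $\nu(c_4\cup c_5)$, $\nu(x\cup c_0)$ have $d=0,0,2$, and the Arf invariant is $1$. Now (1) and (2) follow from Theorem \ref{orbits}.

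For (3), choose bases of the two tori with the same winding numbers. By Theorem \ref{orbits} they extend to geometric symplectic bases of $Z$ with the same winding numbers. A mapping class $f$ taking one basis to the other has $\theta(f)=0$.
\end{proof}

\subsection{The graph of $1$-curves}

Let $S$ be a framed surface of genus $g\geq 3$. The vertices of the graph $\cB$ are the isotopy classes of $1$-curves in $S$, and two of them span an edge if they cross once.

\begin{proposition}\label{connected}
The graph $\cB$ is connected.
\end{proposition}

Note first that disjoint $1$-curves $b,b'$ lie in the same component of $\cB$. Indeed, some curve crosses each of them once, and its image under a suitable power of $T_b$ is a $1$-curve.

We need a special case of \cite[Theorem 1.4]{Har85}, which is also proved in \cite[Section 2]{Ha21}.

\begin{lemma}[Harer]\label{arcs}
Fix two distinct boundary components of a surface of genus at least one. Any two embedded arcs joining them are connected by a sequence of such arcs in which consecutive arcs are disjoint and have connected complement.
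\end{lemma}

Call two tori in a surface $V$ \emph{neighbors} if they have the form $\nu(m\cup\ell)$ and $\nu(m'\cup\ell)$, where $m,m'$ are disjoint, each crosses $\ell$ once, and $V-(m\cup m')$ is connected. Then $\nu(m\cup\ell\cup m')$ is a two-holed torus. Its complement is connected, and its genus is two less than that of $V$.

\begin{lemma}\label{neighbors}
In a surface $V$ of genus at least $2$, any two tori are joined by a sequence of neighbors.
\end{lemma}
\begin{proof}
The tori in which a given curve $\ell$ is nonseparating correspond to the arcs in $V_\ell$ joining the two copies of $\ell$. By Lemma \ref{arcs} they are joined by sequences of neighbors. Curves which cross once lie in a common torus, and any two nonseparating curves are connected by a sequence in which consecutive curves cross once \cite[Lemma 4.5]{FM12}.
\end{proof}

The use of two bands on opposite sides in the next proof is taken from \cite[Section 2]{Ha21}.

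\begin{lemma}\label{pair}
Let $a,a'$ be disjoint $0$-curves in $S$ with connected complement. There is a component $\kappa(a,a')$ of $\cB$ which contains all band sums of $a$ and $a'$, and all $1$-curves which cross one of $a,a'$ once and miss the other.
\end{lemma}
\begin{proof}
Band sums of $a$ and $a'$ are $1$-curves by (\ref{basic}). Choose a side of $a$ and a side of $a'$. Let $\epsilon,\epsilon'$ be disjoint arcs joining these sides, with connected complement in $S-(a\cup a')$. Then the two opposite sides are joined by an arc $\eta$ which misses both. The band sum along $\eta$ is disjoint from the band sums along $\epsilon$ and $\epsilon'$. Since $S-(a\cup a')$ has genus $g-2\geq 1$, Lemma \ref{arcs} shows that all band sums for the chosen sides lie in one component.

By Corollary \ref{exist} there is a $1$-curve $b$ which crosses $a$ once and misses $a'$. For any such $b$, the surface $S-(a\cup a'\cup b)$ is connected. So for each choice of sides there is an arc disjoint from $b$, and the band sum along it crosses $b$ once. The same holds with $a$ and $a'$ exchanged, and the lemma follows.
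\end{proof}

\begin{lemma}\label{single}
For a $0$-curve $a$, all $1$-curves which cross $a$ once lie in a single component $\kappa(a)$ of $\cB$.
\end{lemma}
\begin{proof}
Let $X$ be a torus disjoint from $a$. By Corollary \ref{exist}, some $1$-curve crosses $a$ once and misses $X$. Hence $\kappa(a,a')$ is the same for all $0$-curves $a'\subset X$, and we call it $\kappa(a,X)$. Every $1$-curve crossing $a$ once misses some torus in $S_a$. By Lemma \ref{neighbors} it therefore suffices to prove $\kappa(a,X)=\kappa(a,X')$ for neighbors $X=\nu(m\cup\ell)$ and $X'=\nu(m'\cup\ell)$ in $S_a$.

{\sl Case 1:} $\phi(m)\not\equiv\phi(m')$ mod $2$.

Let $V$ be the complement in $S$ of the two-holed torus $U=\nu(m\cup\ell\cup m')$. The curve $a$ is nonseparating in $V$. Let $u_1,u_2$ be the components of $\partial U$, oriented as boundary curves of $V$. Each $u_i$ bounds a pair of pants with $m$ and $m'$, so $\phi(u_i)+1$ is odd. Moreover $\phi(u_1)+\phi(u_2)=2$. Thus $\phi(u_1)+1$ and $\phi(u_2)+1$ are odd integers with sum $4$, and so they are coprime. By Lemma \ref{slide}, $V$ contains a $1$-curve crossing $a$ once. This curve lies in both $\kappa(a,X)$ and $\kappa(a,X')$.

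{\sl Case 2:} $\phi(m)\equiv\phi(m')$ mod $2$.

Join $m$ to $a$ by an arc $\epsilon$ whose interior misses $a\cup m\cup\ell\cup m'$, and let $m''$ be the band sum of $m$ and $a$ along $\epsilon$. It crosses $\ell$ once and misses $m'$, and $\phi(m'')\not\equiv\phi(m')$. The classes of $a,m',m''$ are independent in the homology of the closed surface obtained by capping $\partial S$. Hence $X''=\nu(m''\cup\ell)$ and $X'$ are neighbors in $S_a$, and Case 1 gives $\kappa(a,X'')=\kappa(a,X')$.

Both $X$ and $X''$ lie in the two-holed torus $U'=\nu(m\cup\ell\cup\epsilon\cup a)\subset S_a$, which has a copy of $a$ as a boundary curve. So each of $\kappa(a,X)$ and $\kappa(a,X'')$ contains a band sum which lies in $U'$. The complement of $U'$ in $S$ is connected, has genus $g-2\geq 1$, and has the other copy of $a$ as a boundary curve. Since $\phi(a)+1=1$, it contains a $1$-curve by Lemma \ref{slide}. This curve is disjoint from both band sums, so $\kappa(a,X)=\kappa(a,X'')$.
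\end{proof}

\begin{proof}[Proof of Proposition \ref{connected}]
For $0$-curves $a,a'$ in disjoint tori we have $\kappa(a)=\kappa(a,a')=\kappa(a')$. Since $g\geq 3$, two tori in $S$ which are equal or neighbors are disjoint from a common third torus. By Lemma \ref{neighbors}, $\kappa(a)$ does not depend on $a$. Finally, each $1$-curve crosses some $0$-curve once.
\end{proof}

\section{The action of the push subgroups}\label{action}

Let $S$ be a framed surface of genus at least $3$ and let $b$ be a $1$-curve. Denote the two copies of $b$ in $\partial S_b$ by $b_-$ and $b_+$, so that $\phi(b_\pm)=\pm1$. Cap $b_-$ with a disk $D$ with center $p$, and call the result $\bar S_b$. The framing extends over $D$.

The kernel of $\Mod(S_b)\to\Mod(\bar S_b)$ is an extension of $\pi_1(\bar S_b,p)$ by $\langle T_{b_-}\rangle$. On this kernel $\theta$ is a homomorphism to the infinite cyclic group spanned by $[b_-]$, and $\theta(T_{b_-})=-[b_-]$. Hence each $\gamma\in\pi_1(\bar S_b,p)$ has a unique lift on which $\theta$ vanishes. This defines a homomorphism
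\[
P_b\colon\pi_1(\bar S_b,p)\to M(S).
\]
Its image is the \emph{push subgroup} $\Pi(b)$ of \cite{Sa19,CS23}.

For $f\in M(S)$ we have $f\,\Pi(b)f^{-1}=\Pi(fb)$. If $f$ is supported in $S_b$, then $fP_b(\gamma)f^{-1}=P_b(f_*\gamma)$. Let $y,y',b_-$ be the oriented boundary curves of a pair of pants in $S_b$, and let $\gamma$ be the core of its union with $D$, suitably oriented. By (\ref{pushtheta}),
\begin{equation}\label{push}
P_b(\gamma)=T_{y'}T_y^{-1}T_b^{\phi(y)},\qquad \phi(y')=-\phi(y).
\end{equation}

\begin{lemma}\label{pushinT}
$\Pi(b)\subset\cT(S)$.
\end{lemma}
\begin{proof}
The subgroup $P_b^{-1}(\cT(S))$ is normal. By (\ref{push}) it contains a loop in the free homotopy class of every $0$-curve of $\bar S_b$. Now apply Corollary \ref{exist}(2).
\end{proof}

For genus at least five, versions of the next criterion appear in \cite[Proposition 8.2]{Sa19} and \cite[Section 3]{CS23}.

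\begin{proposition}\label{criterion}
Let $G\subset M(S)$ be a subgroup which contains $\Pi(b)$ for some $1$-curve $b$, and the twist about some $0$-curve crossing $b$ once. Then $G\supset\cT(S)$. Moreover, $G$ is transitive on the pairs consisting of a $1$-curve and a $0$-curve which cross once.
\end{proposition}
\begin{proof}
Let $a,a'$ be $0$-curves which cross $b$ once. They define embedded arcs in $\bar S_b$ from $p$ to $b_+$. Any two such arcs differ by a point push, because $p$ can be pushed along either arc into a collar of $b_+$. Thus $P_b(\gamma)(a)=T_b^k(a')$ for some $\gamma$ and $k$, and comparing winding numbers gives $k=0$. So $\Pi(b)$ is transitive on the $0$-curves which cross $b$ once, and $G$ contains the twists about all of them.

Let $b'$ be adjacent to $b$ in $\cB$, and orient the two curves so that $\phi(b)=\phi(b')=1$. The curve $a$ in the torus $\nu(b\cup b')$ with class $[b']-[b]$ is a $0$-curve crossing $b$ once, and $b'=T_a^{\pm1}(b)$. Hence the orbit $Gb$ contains all vertices adjacent to $b$. By Proposition \ref{connected} it contains all $1$-curves. This proves the transitivity. Since every $0$-curve crosses some $1$-curve once, $G\supset\cT(S)$.
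\end{proof}

We shall build push subgroups one generator at a time. Say that $G$ \emph{pushes over} a connected subset $W\supset D$ of $\bar S_b$ if $P_b(\gamma)\in G$ for all loops $\gamma$ in $W$.

\begin{lemma}\label{enlarge}
Suppose that $G\subset M(S)$ pushes over a subsurface $W$. Let $c\subset S_b$ be a curve such that $c\cap W$ is a single arc which does not separate $W$. Assume that $G$ contains $T_c$, or an element $T_cT_{c'}^k$ where $c'\subset W-D$ is disjoint from $c$. Then $G$ pushes over $W\cup c$.
\end{lemma}
\begin{proof}
The subgroup $P_b^{-1}(G)$ is invariant under the given element, and $T_{c'}$ preserves the image of $\pi_1(W)$. Hence $P_b^{-1}(G)$ contains $T_c(\delta)$ for every loop $\delta$ in $W$. Choose $\delta$ to cross $c$ exactly once. Then $T_c(\delta)$ runs exactly once through the arc $c-W$, so together with $\pi_1(W)$ it generates $\pi_1(W\cup c)$.
\end{proof}

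\section{Structure of the framed mapping class group}\label{structure}

In this section $S$ is a framed surface of genus $g\geq 3$, and we prove that $M(S)=\cT(S)$. This is the first part of Theorem \ref{main3}.

\subsection{Separating twists}

As in \cite{Sa19,CS21,CS23}, we begin by expressing separating twists through chain and lantern relations. Here this has to be done within genus three.

\begin{proposition}\label{separating}
If $Y\subset S$ is a subsurface of genus $1$ or $2$ with connected boundary, then $T_{\partial Y}\in\cT(S)$.
\end{proposition}
\begin{proof}
The surface $Y$ lies in a subsurface $Z$ of genus $3$ with connected boundary, so we may assume that $S=Z$. For a subsurface $V$ with connected boundary, let $t(V)$ be the class of $T_{\partial V}$ in $M(Z)/\cT(Z)$.

By Corollary \ref{models} and the relations in Subsection \ref{trees}, $t(V)=1$ if $V=Z$, if $V$ has genus $2$ and Arf invariant $1$, or if $V$ is a torus with $d=0$. A torus $X$ with $d(X)=1$ contains a $1$-curve $b$. Formula (\ref{push}) with $y=b_+$ and $y'=\partial X$ shows that $T_{\partial X}\in\Pi(b)$. So $t(X)=1$ by Lemma \ref{pushinT}.

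For disjoint tori $X_1,X_2,X_3$, the lantern relation in their complement gives
\begin{equation}\label{lantern}
t(X_1)\,t(X_2)\,t(X_3)=t(Y_{23})\,t(Y_{12})\,t(Y_{13}),
\end{equation}
up to the order of the factors on the right. Here $Y_{ij}$ has genus $2$, contains $X_i\cup X_j$ and misses the third torus. The surface $Y_{23}$ can be prescribed.

Let $Y$ have genus $2$ and Arf invariant $0$, and let $X_1$ be any torus in $Z-Y$. Then $\Arf(X_1)=\Arf(Z)=A$, where we regard $A$ as an element of $\{0,1\}$. Choose disjoint tori $X_2,X_3\subset Y$ with $d=A$, and take $Y_{23}=Y$. Both $Y_{12}$ and $Y_{13}$ have Arf invariant $1$, so (\ref{lantern}) becomes
\begin{equation}\label{complement}
t(Y)=t(X_1).
\end{equation}
We have $\phi(\partial Z)+1=-4$. Apply Lemma \ref{slide} in $Z-Y$ to a curve which crosses a $0$-curve once. It shows that $X_1$ can be chosen with $d(X_1)\leq 2$.

We claim that $t(X)=1$ when $A=1$ and $d(X)=2$. By Corollary \ref{models}(3) it is enough to check one such torus. Write $Z$ as a neighborhood of a system of $0$-curves of type $E_6$, and let $x,x'$ be the boundary curves of $\nu(c_1\cup\dots\cup c_5)$. The chain relation gives $T_xT_{x'}\in\cT(Z)$. The curves $x,c_0,x'$ form a chain. Its neighborhood is bounded by $\partial Z$ and by the boundary of a subsurface $Y'$ of genus $2$. Hence
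\[
T_{\partial Z}T_{\partial Y'}=(T_xT_{x'}T_{c_0})^4\in\cT(Z),
\]
and $t(Y')=1$. The torus $\nu(x\cup c_0)\subset Z-Y'$ has $d=2$, so $\Arf(Y')=0$, and the claim follows from (\ref{complement}).

The case $d(X_1)=2$ occurs only for $A=1$. Therefore (\ref{complement}) shows that $t(Y)=1$ for all $Y$ of genus $2$. Finally, let $X_1$ be any torus. By Corollary \ref{models}(1), its complement contains disjoint tori $X_2,X_3$ with $d\leq 1$. Then (\ref{lantern}) gives $t(X_1)=1$.
\end{proof}

\subsection{The stabilizer of a torus}

Fix a $1$-curve $b$ and a $0$-curve $a$ which cross once. Put $X=\nu(a\cup b)$ and let $F$ be the closure of $S-X$. We regard $\Mod(F)$ as a subgroup of $\Mod(S)$. An element of $M(S)$ which fixes $a$ and $b$ preserves their orientations, because $\phi(b)\neq 0$. It therefore lies in $\Mod(F)$. By Lemma \ref{pushinT} and Proposition \ref{criterion},
\begin{equation}\label{reduce}
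M(S)=\cT(S)\cdot\bigl(M(S)\cap\Mod(F)\bigr).
\end{equation}

Let $\hat F$ be obtained from $F$ by capping $\partial X$ with a disk with center $o$. It has genus $g-1\geq 2$, and $H_1(S)=H_1(X)\oplus H_1(\hat F)$. The kernel $K$ of $\Mod(F)\to\Mod(\hat F)$ is an extension of $\pi=\pi_1(\hat F,o)$ by $\langle T_{\partial X}\rangle$.

\begin{lemma}\label{kernel}
The group $K\cap M(S)$ is the preimage of $[\pi,\pi]$ in $K$, and it is contained in $\cT(S)$.
\end{lemma}
\begin{proof}
Since $K$ acts trivially on $H_1(S)$, the restriction of $\theta$ to $K$ is a homomorphism. As a boundary curve of $F$, the curve $\partial X$ has winding number $1$. By (\ref{pushtheta}), $\theta|_K$ is, up to sign, twice the natural map $K\to\pi\to H_1(\hat F)$. This proves the first assertion.

Let $\Lambda\subset[\pi,\pi]$ be generated by the simple loops which bound a torus. A push along such a loop is a quotient of the boundary twists of two subsurfaces of $S$, of genus $2$ and $1$. By Proposition \ref{separating} it remains to show that $\Lambda=[\pi,\pi]$. For closed surfaces, compare the appendix of \cite{Pu07}.

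The group $\Lambda$ is invariant under point pushing, so it is normal. Two simple loops which meet only in $o$ and cross there commute modulo $\Lambda$. Let $x$ be a nonseparating simple loop, and choose a simple loop $y$ which meets $x$ only in $o$ and crosses it there. The group $\pi$ is generated by $x$, $y$ and simple loops $\delta$ which meet $x\cup y$ only in $o$ and have both ends in a fixed sector adjacent to the terminal end of $y$. For each such $\delta$, one of the loops $y\delta^{\pm1}$ is homotopic to a simple loop crossing $x$ once. Thus $x$ is central in $\pi/\Lambda$. Nonseparating simple loops generate $\pi$, so $\pi/\Lambda$ is abelian.
\end{proof}

\subsection{Connected boundary}

Following the idea of \cite[Section 3]{Ha21}, we pass to a $\Z/2\Z$-spin structure in genus $g-1$. Two classical facts are needed.
\begin{itemize}
\item For a surface of genus at least $2$ with connected boundary, the kernel of the action of the mapping class group on homology modulo $2$ is generated by the squares of the twists about nonseparating curves \cite{Hu92}.
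\item The orthogonal group $O(q)$ of a nondegenerate quadratic form over $\Z/2\Z$ is generated by the transvections in the vectors with $q=1$, unless the dimension is $4$ and the Arf invariant is $0$. In that case these vectors are the nonzero elements of two orthogonal planes. The transvections then generate the subgroup of index two which preserves each plane \cite[Chapter 11]{Ta92}.
\end{itemize}

\begin{proposition}\label{onebdry}
If $\partial S$ is connected, then $M(S)=\cT(S)$.
\end{proposition}
\begin{proof}
Let $L$ be the image of $\cT(S)\cap\Mod(F)$ in $\Mod(\hat F)$. The image of $M(S)\cap\Mod(F)$ preserves the form $q$ on $H_1(\hat F,\Z/2\Z)$. By (\ref{reduce}) and Lemma \ref{kernel}, it suffices to show that $L$ contains the stabilizer of $q$.

Let $y\subset\hat F$ be nonseparating. By Lemma \ref{slide}, it has representatives in $F$ with every winding number congruent to $q([y])+1$ modulo $2$. If $q([y])=1$, then one of them is a $0$-curve and $T_y\in L$. If $q([y])=0$, then one of them is a $1$-curve $e$. Let $e'$ be a band sum of $e_-$ and $\partial X$ in $F$. By (\ref{push}),
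\[
T_{e'}T_{\partial X}^{-1}T_e\in\Pi(e)\subset\cT(S),
\]
and this element maps to $T_y^2$. So $L$ contains the kernel of the action on $H_1(\hat F,\Z/2\Z)$, and its image in $O(q)$ contains all transvections.

This finishes the proof unless $\hat F$ has genus $2$ and Arf invariant $0$. In that case, Corollary \ref{models}(1) provides disjoint tori $\nu(a_i\cup b_i)\subset F$, $i=1,2$, where $a_i$ is a $0$-curve and $b_i$ is a $1$-curve. Let $w\subset F$ be a band sum of $(b_1)_-$ and $b_2$. By (\ref{push}), $\Pi(b_1)$ contains an element $T_wT_{b_2}^{-1}T_{b_1}^{\pm1}$, which is supported in $F$. Modulo $2$ it maps $[a_1]$ to $[a_1]+[b_2]$. These two vectors are distinct and orthogonal, so they lie in different planes. Hence $L$ maps onto $O(q)$ in this case as well.
\end{proof}

\subsection{Several boundary components}

We argue by induction on the number of boundary components and cut along an arc, as in \cite{CS23}. The push subgroup takes the place of the arc complex used there.

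\begin{proof}[Proof of Theorem \ref{main3}(1)]
By Proposition \ref{onebdry} we may assume that $S$ has distinct boundary components $\Delta_1,\Delta_2$. Choose an embedded arc $\alpha$ from $\Delta_1$ to $\Delta_2$ which crosses $b$ once, arriving at $b_+$ and leaving from $b_-$.

Cap $b_-$ with a disk and $b_+$ with a disk containing a marked point. This turns $X$ into a disk with a marked point, and so it turns $S_b$ into $(\hat F,o)$. We obtain a homomorphism $\rho$ from the stabilizer of the oriented curve $b$ to $\Mod(\hat F,o)$. Its kernel is generated by $\Pi(b)$ and $T_b$. The initial part of $\alpha$ becomes an arc $\epsilon$ from $\Delta_1$ to $o$.

We claim that $H=\rho(\cT(S)\cap\Mod(F))$ is transitive on the isotopy classes of embedded arcs with the same endpoints as $\epsilon$. The point pushing group $\pi$ is transitive on these arcs, and pushing along $\gamma$ changes the relative homology class of an arc by $\pm[\gamma]$. Since $H\supset[\pi,\pi]$ by Lemma \ref{kernel}, homologous arcs lie in the same $H$-orbit. The classes $v$ of the $0$-curves of $F$ span $H_1(\hat F)$. So it suffices to show that, for each such $v$ and each arc $\epsilon'$, the orbit of $\epsilon'$ contains arcs with the classes $[\epsilon']\pm v$.

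Isotope a $0$-curve with class $v$ off $\epsilon'$ within $\hat F$. The result is a curve $y\subset F-\epsilon'$ with even winding number. As $F-\epsilon'$ has genus at least $2$, we can apply Lemma \ref{slide} to the complement of a torus in it. This changes $\phi(y)$ to $-2$ without changing $[y]$. Join the left side of $y$ to $\partial X$ by an arc disjoint from $\epsilon'$. The band sum $y'$ is a $0$-curve with class $\pm v$ which crosses $\epsilon'$ once. The arcs $T_{y'}^{\pm1}(\epsilon')$ prove the claim.

Now let $f\in M(S)$. By (\ref{reduce}) and the claim, after multiplying by an element of $\cT(S)$ we may assume that $f$ fixes $b$ and $\rho(f)$ fixes $\epsilon$. In $\hat F$, the complement of $\nu(\Delta_1\cup\alpha\cup b\cup\Delta_2)$ is isotopic to the complement of $\nu(\Delta_1\cup\epsilon)\cup\nu(\Delta_2)$. Hence $\rho(f)=\rho(h)$ for a mapping class $h$ supported away from $\alpha\cup b$. Write $f=P_b(\gamma)T_b^kh$. Then
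\[
0=\theta(T_b^kh)=\pm k[b]+\theta(h).
\]
Intersecting with $\alpha$ gives $k=0$, so $\theta(h)=0$. As $H_1(S_\alpha)\to H_1(S)$ is injective, $h$ comes from $M(S_\alpha)$. The surface $S_\alpha$ has genus $g$ and fewer boundary components than $S$. By induction $h\in\cT(S)$, and by Lemma \ref{pushinT} also $f\in\cT(S)$.
\end{proof}

\section{Generating by the twists of a curve system}\label{systems}

By Theorem \ref{main3}(1), a subgroup as in Proposition \ref{criterion} equals $M(S)$. We apply this first to $E_6$ and then to the attachment of a handle.

\begin{proposition}\label{E6}
Let $S$ be a neighborhood of a system $c_0,\dots,c_5$ of $0$-curves of type $E_6$. Then the twists about these curves generate $M(S)$.
\end{proposition}
\begin{proof}
Let $G$ be the group they generate. The surface $\nu(c_0\cup c_2\cup c_3\cup c_4)$ is a three-holed torus. Its boundary curves $b,b',b''$ bound pairs of pants with $\{c_0,c_2\}$, $\{c_0,c_4\}$ and $\{c_2,c_4\}$, respectively. Its complement $R$ is a four-holed sphere bounded by $b,b',b''$ and $\partial S$. The curve $c_1$ meets $R$ in an arc from $b$ to $b''$, and $c_5$ meets $R$ in an arc from $b'$ to $b''$. Thus $b$ is a $1$-curve which crosses $c_1$ once, and $b_-$ faces the three-holed torus. It suffices to show that $\Pi(b)\subset G$.

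By (\ref{push}), $G$ pushes over the annulus in $\bar S_b$ between $c_0$ and $c_2$. Apply Lemma \ref{enlarge} to $c_3,c_4,c_5$ in turn. It shows that $G$ pushes over
\[
W=D\cup\nu(c_0\cup c_2\cup c_3\cup c_4\cup c_5).
\]

The curves $c_0,\dots,c_4$ form a system of type $D_5$. Its neighborhood is bounded by $b'$ and by the band sum $e\subset R$ of $b$ and $b''$ along $c_1\cap R$. So $T_eT_{b'}^3\in G$ by Subsection \ref{trees}. We have $b'\subset W-D$, and $e$ is disjoint from $b\cup b'$. The curve $e$ crosses $c_5$ once, so $e\cap W$ is a single nonseparating arc. By Lemma \ref{enlarge}, $G$ pushes over $W\cup e$.

The complement of $W$ in $\bar S_b$ is a pair of pants bounded by $\partial W$, $b_+$ and $\partial S$. The arc $e-W$ separates $b_+$ from $\partial S$ in it. Hence $\bar S_b$ deformation retracts to $W\cup e$, and $\Pi(b)\subset G$.
\end{proof}

For genus at least five, the next statement is the stabilization result of \cite{CS23}.

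\begin{proposition}\label{handle}
Let a framed surface $S$ be obtained from a subsurface $S'$ of genus at least $3$ by attaching a $1$-handle. There is a $0$-curve $c$ which runs once over the handle. For every such $c$, the group $M(S)$ is generated by $T_c$ and the image of $M(S')$.
\end{proposition}
\begin{proof}
Choose a curve which runs once over the handle and crosses some $1$-curve of $S'$ once. Twisting about this $1$-curve turns it into a $0$-curve.

Now let $c$ be given, and let $G$ be the group generated by $T_c$ and $M(S')$. Since $c$ is nonseparating, $S'-c$ is connected. Its genus is at least $2$, so it contains a $1$-curve $b$. The group $G$ pushes over $\bar S'_b$, and the arc $c\cap S'$ does not separate $\bar S'_b$. By Lemma \ref{enlarge}, $\Pi(b)\subset G$. Also, $S'$ contains a $0$-curve which crosses $b$ once. Hence $G=M(S)$.
\end{proof}

The second part of Theorem \ref{main3} follows from Propositions \ref{E6} and \ref{handle} by induction.

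We turn to closed surfaces. Let $N\subset\Sigma_g$ be the complement of $n\geq 1$ disjoint open disks, with boundary curves $\Delta_1,\dots,\Delta_n$. For a framing $\phi$ of $N$ put $k_i=-1-\phi(\Delta_i)$ and $r=\gcd(k_i)$. Then $\sum k_i=2g-2$. Moving a curve across the $i$-th disk changes its winding number by $\pm k_i$. So $\phi$ reduces to a $\Z/r\Z$-spin structure $\bar\phi$ on $\Sigma_g$. For $g\geq 5$ the following is contained in \cite{CS23}.

\begin{proposition}\label{capping}
For $g\geq 3$ the map $M(N)\to\Mod(\Sigma_g)[\bar\phi]$ is surjective.
\end{proposition}
\begin{proof}
First, $q(\theta(f))=0$ for all $f\in\Mod(N)$. Indeed, if $v=\theta(f)$, then $\theta(T_c^{\pm1}f)\equiv v+m[c]$ modulo $2$, where $m=\phi(c)+\langle v,c\rangle$. Since
\[
q(v+m[c])=q(v)+m(m+1)=q(v),
\]
the assertion follows by induction on the word length in Dehn twists.

Let $J$ be the kernel of the surjection $\Mod(N)\to\Mod(\Sigma_g)$, and let $f\in\Mod(N)$ lift an element which preserves $\bar\phi$. The image of $\theta(f)$ in $H_1(\Sigma_g)$ is divisible by $r$. By (\ref{pushtheta}), composing $f$ with the push of the $i$-th disk along a curve $y$ changes this image by $\pm k_i[y]$. So after multiplying by an element of $J$, we may assume that $\theta(f)$ lies in the span $B$ of the classes $[\Delta_i]$.

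The group $\Mod(N)$ acts trivially on $B$, so $\theta(J)\cap B$ is a subgroup. It suffices to show that it contains the kernel of $q|_B$. The form $q$ is linear on $B$, with $q([\Delta_i])\equiv k_i$. The group $J$ contains the twist about $\Delta_i$, the push of the $i$-th disk around a torus, and the twist about a band sum of $\Delta_i$ and $\Delta_j$. The values of $\theta$ on these elements are, up to sign,
\[
(k_i+1)[\Delta_i],\qquad (k_i-1)[\Delta_i],\qquad (k_i+k_j+1)([\Delta_i]+[\Delta_j]).
\]
Thus $\theta(J)\cap B$ contains $2B$, the classes $[\Delta_i]$ with $k_i$ even, and the classes $[\Delta_i]+[\Delta_j]$ with $k_i,k_j$ odd. These generate the kernel of $q|_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Frame $N=\nu(\cC)$ as in Subsection \ref{trees}. The boundary curve with $4(k_i+1)$ corners has winding number $-1-k_i$. The reduction $\bar\phi$ vanishes on $\cC$, and it is the only such spin structure because $\cC$ spans $H_1(\Sigma_g)$.

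The diagram has a vertex $c$ of valence at least three. Suppose that at most one of its neighbors is not a leaf. Then two leaves cross $c$ in consecutive points. These leaves bound a pair of pants together with a component of $\partial N$, so they are homotopic in $\Sigma_g$. This is excluded. Hence two neighbors of $c$ are not leaves, and the diagram contains $E_6$.

Order the remaining curves so that each crosses exactly one earlier curve. By Theorem \ref{main3}(2), the twists about the curves of $\cC$ generate $M(N)$. Now apply Proposition \ref{capping}.
\end{proof}

\section{The even case in genus three and the number of generators}\label{minimal}

A framed surface of genus three with connected boundary and Arf invariant $0$ carries no system of $0$-curves of type $E_6$. The method of Section \ref{systems} still applies, with one more curve.

\begin{proposition}\label{seven}
Let $Z$ be a framed surface of genus $3$ with connected boundary and $\Arf(Z)=0$. Then $M(Z)$ is generated by the twists about seven $0$-curves.
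\end{proposition}
\begin{proof}
By Corollary \ref{models}, $Z$ is a neighborhood of a chain $c_1,\dots,c_6$ of $0$-curves. Let $b,b'$ be the boundary curves of $U=\nu(c_1\cup c_2\cup c_3)$, and let $x,x'$ be those of $\nu(c_1\cup\dots\cup c_5)$. The curves $x,x',c_5$ cut $Z-U$ into three pairs of pants. With suitable labels, these are $Q$ bounded by $b,c_5,x$, then $Q'$ bounded by $b',c_5,x'$, and $Q''$ bounded by $x,x',\partial Z$. The curve $c_6$ misses $U$ and crosses each of $c_5,x,x'$ once. The curve $b$ is a $1$-curve which crosses $c_4$ once, and $b_-$ faces $U$.

Let $z$ be the band sum of $b_-$ and $c_5$ along an arc in $U\cup Q'$ which crosses $b'$ once. It is a $0$-curve. Let $G$ be generated by $T_{c_1},\dots,T_{c_6}$ and $T_z$. It suffices to show that $\Pi(b)\subset G$.

By (\ref{push}), $G$ pushes over the annulus in $\bar Z_b$ between $c_1$ and $c_3$. By Lemma \ref{enlarge}, applied to $c_2$, it pushes over $D\cup U$. The element $T_zT_{c_5}^{-1}$ is the push along a loop which follows the chosen arc, goes around $c_5$ and returns. Hence $G$ pushes over $W=D\cup U\cup Q'$.

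The arc $c_6\cap W$ joins the two boundary curves $c_5,x'$ of $W$. So $G$ pushes over $W_1=\nu(W\cup c_6)$. The chain relation gives $T_xT_{x'}\in G$. We have $x'\subset W_1$, and $x\cap W_1$ is a single arc which is crossed once by $c_6$. By Lemma \ref{enlarge}, $G$ pushes over $W_1\cup x$. Finally, $c_6$ cuts $Q$ and $Q''$ into collars of $b_+$ and $\partial Z$. Thus $\bar Z_b$ deformation retracts to $W_1\cup x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
We use that a spin structure is determined by its values on any curves forming a basis of $H_1(\Sigma_g)$, and that these values can be prescribed \cite{HJ89}. The same holds for framings of a surface with boundary.

{\sl Upper bounds.} If $r=2g-2$, remove one disk from $\Sigma_g$. Otherwise remove two disks and put $(k_1,k_2)=(r,2g-2-r)$. The resulting surface $N$ has a framing with boundary winding numbers $-1-k_i$ which reduces to $\phi$. The rank $\beta$ of $H_1(N)$ is $2g$ in the first case and $2g+1$ in the second.

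Choose a subsurface $Z\subset N$ of genus $3$ with connected boundary. For $g\geq 4$, Theorem \ref{orbits} allows us to take $\Arf(Z)=1$. For $g=3$, the invariant $\Arf(Z)$ is the parity of $\phi$. By Corollary \ref{models} and Propositions \ref{E6} and \ref{seven}, $M(Z)$ is generated by six twists if $\Arf(Z)=1$, and by seven twists otherwise. The surface $N$ arises from $Z$ by attaching $\beta-6$ handles. Propositions \ref{handle} and \ref{capping} give the stated numbers of generators.

{\sl The general lower bound.} Suppose that the twists about $e_1,\dots,e_m$ generate $\Mod(\Sigma_g)[\phi]$. If the classes $[e_i]$ do not span $H_1(\Sigma_g)$, then a nonzero homomorphism $\lambda$ to a cyclic group of prime order vanishes on all of them. It is invariant under the whole group. Invariance under the twist about a $0$-curve $a\subset N$ forces $\lambda([a])=0$, which contradicts Corollary \ref{exist}(2). So the classes span, and $m\geq 2g$.

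If $m=2g$, then they form a basis. The $\Z/(2g-2)\Z$-spin structure $\Phi$ which vanishes on the curves $e_i$ is invariant under the group, and it reduces to $\phi$. By Corollary \ref{exist}(1), applied to a framing which lifts $\Phi$, there is a nonseparating curve $c$ with $\Phi(c)=r$. Its twist preserves $\phi$, and hence it preserves $\Phi$. This forces $r=2g-2$.

{\sl The even case in genus three.} Identify $V=H_1(\Sigma_3,\Z/2\Z)$ with the group of subsets of $\{1,\dots,8\}$ of even size, modulo complementation, so that $q(A)=|A|/2$. Then $O(q)$ is the symmetric group $\mathfrak S_8$, and the transvection in $\{i,j\}$ is the transposition $(i\,j)$. Every class with $q=1$ is represented by a curve with $\phi=0$, so $\Mod(\Sigma_3)[\phi]$ maps onto $\mathfrak S_8$. A Dehn twist in this group maps to a transposition or to the identity. Hence $m\geq 7$.

Suppose that $r=2$ and $m=7$. Then the pairs $[e_1],\dots,[e_7]$ are the edges of a tree on $\{1,\dots,8\}$. Fix a $\Z/4\Z$-spin structure $\Phi$ which reduces to $\phi$. All such structures have the form $\Phi+2\langle\,\cdot\,,v\rangle$ with $v\in V$. The action on them defines a homomorphism
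\[
\Mod(\Sigma_3)[\phi]\to V\rtimes\mathfrak S_8 .
\]
The target acts affinely on $\hat V=(\Z/2\Z)^8/\langle(1,\dots,1)\rangle\supset V$. If $[c]=\{i,j\}$ and $\Phi(c)=2\varepsilon(c)$, then by (\ref{basic}) the twist $T_c$ acts as
\[
v\mapsto v+(v_i+v_j+\varepsilon(c))[c].
\]
Since the seven pairs form a tree, the seven equations $v_i+v_j=\varepsilon(e_k)$, where $[e_k]=\{i,j\}$, have a common solution. So the whole group fixes a point of $\hat V$.

On the other hand, let $c,c'$ be a bounding pair with $\phi(c)=0$. The two curves cobound a two-holed torus, so $\varepsilon(c)\neq\varepsilon(c')$. Then $T_cT_{c'}$ preserves $\phi$ and acts on $\hat V$ as the translation by $[c]\neq 0$. This contradiction shows that $m\geq 8$.
\end{proof}

\begin{thebibliography}{Har85}

\bibitem[BS24]{BS24} I. Banerjee and N. Salter, \emph{Monodromy and vanishing cycles for complete intersection curves}, arXiv:2408.06479.

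\bibitem[Bi26]{Bi26} F. Bianchi, \emph{A presentation of the even spin mapping class group}, arXiv:2601.00420.

\bibitem[CS21]{CS21} A. Calderon and N. Salter, \emph{Higher spin mapping class groups and strata of abelian differentials over Teichm\"uller space}, Adv. Math. 389 (2021), 107926.

\bibitem[CS23]{CS23} A. Calderon and N. Salter, \emph{Framed mapping class groups and the monodromy of strata of abelian differentials}, J. Eur. Math. Soc. 25 (2023), 4719--4790.

\bibitem[FM12]{FM12} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[Ha21]{Ha21} U. Hamenst\"adt, \emph{Generating the spin mapping class group by Dehn twists}, Ann. H. Lebesgue 4 (2021), 1619--1658; arXiv:2002.08213.

\bibitem[Har85]{Har85} J. Harer, \emph{Stability of the homology of the mapping class groups of orientable surfaces}, Ann. of Math. 121 (1985), 215--249.

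\bibitem[Hi02]{Hi02} S. Hirose, \emph{On diffeomorphisms over surfaces trivially embedded in the 4-sphere}, Algebr. Geom. Topol. 2 (2002), 791--824.

\bibitem[Hi05]{Hi05} S. Hirose, \emph{Surfaces in the complex projective plane and their mapping class groups}, Algebr. Geom. Topol. 5 (2005), 577--613.

\bibitem[Hu92]{Hu92} S. Humphries, \emph{Normal closures of powers of Dehn twists in mapping class groups}, Glasgow Math. J. 34 (1992), 313--317.

\bibitem[HJ89]{HJ89} S. Humphries and D. Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. 58 (1989), 366--386.

\bibitem[Jo80]{Jo80} D. Johnson, \emph{Spin structures and quadratic forms on surfaces}, J. London Math. Soc. 22 (1980), 365--373.

\bibitem[Ka18]{Ka18} N. Kawazumi, \emph{The mapping class group orbits in the framings of compact surfaces}, Q. J. Math. 69 (2018), 1287--1302.

\bibitem[LP01]{LP01} C. Labru\`ere and L. Paris, \emph{Presentations for the punctured mapping class groups in terms of Artin groups}, Algebr. Geom. Topol. 1 (2001), 73--114.

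\bibitem[Ma00]{Ma00} M. Matsumoto, \emph{A presentation of mapping class groups in terms of Artin groups and geometric monodromy of singularities}, Math. Ann. 316 (2000), 401--418.

\bibitem[PS21]{PS21} P. Portilla Cuadrado and N. Salter, \emph{Vanishing cycles, plane curve singularities, and framed mapping class groups}, Geom. Topol. 25 (2021), 3179--3228.

\bibitem[Pu07]{Pu07} A. Putman, \emph{Cutting and pasting in the Torelli group}, Geom. Topol. 11 (2007), 829--865.

\bibitem[RW14]{RW14} O. Randal-Williams, \emph{Homology of the moduli spaces and mapping class groups of framed, $r$-Spin and Pin surfaces}, J. Topol. 7 (2014), 155--186.

\bibitem[Sa19]{Sa19} N. Salter, \emph{Monodromy and vanishing cycles in toric surfaces}, Invent. Math. 216 (2019), 153--213.

\bibitem[Ta92]{Ta92} D. E. Taylor, \emph{The geometry of the classical groups}, Heldermann, Berlin, 1992.

\end{thebibliography}
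\end{document}
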